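\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\def\om{\omega}
\def\ze{\zeta}
\def\ep{\varepsilon}
\def\si{\sigma}
\def\de{\delta}
\def\N{\mathbb N}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\calN{\mathcal N}
\def\lra{\leftrightarrow}
\def\one{{\bf 1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{BK-type inequalities and Poisson domination for distinct clusters in the random-cluster model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van den Berg and Gandolfi showed that the ferromagnetic Ising model obeys the BK inequality when the two events
have to occur on different spin clusters. Their method gives no result for ferromagnetic Potts models with three
or more states.

We prove inequalities of this type for the random-cluster model with any $q \geq 1$ on any finite graph.
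Take increasing events that are witnessed by single clusters, such as connection events, and share out the
clusters among them by an arbitrary rule. We show that the numbers of clusters received are jointly dominated by
independent Poisson variables, each of which is non-zero with exactly the probability of its event.
We also prove the cluster-disjoint BK inequality for one such event and an arbitrary increasing event, and a
planar version for primal and dual clusters together.

Two other candidate extensions are false. The spin-cluster inequality fails for the Potts model for every
$q \geq 3$, and for $q \geq 2$ the BK inequality for edge-disjoint paths fails even up to a constant factor.
\end{abstract}

\section{Introduction and statement of results}

\subsection{Definitions, background and overview} \label{sect-defs}

Let $G=(V,E)$ be a finite graph, possibly with multiple edges. A configuration is a subset $\om \subset E$,
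whose elements are called open. The random-cluster measure with parameters $p_e \in (0,1)$, $e \in E$, and $q$ is
\begin{equation} \label{rc-def}
\phi(\om) = \frac{1}{Z}\, q^{k(\om)} \prod_{e \in \om} \frac{p_e}{1-p_e},
\end{equation}
where $k(\om)$ is the number of components of $(V,\om)$ and $Z$ always stands for a normalizing constant.
Throughout the paper $q \geq 1$. The case $q=1$ is Bernoulli percolation, and integer $q \geq 2$ corresponds to
the ferromagnetic $q$-state Potts model (see \cite{Gr}).

A {\em cluster} of $\om$ is the edge set of a component with at least one edge. We regard a cluster as a
configuration in its own right. An event $A$ is increasing if $\om \in A$ and $\om \subset \om'$ imply
$\om' \in A$, and decreasing if its complement is increasing. For increasing $A$ and $B$, the event
$A \square B$ consists of the configurations that contain disjoint sets $K \in A$ and $L \in B$.

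\begin{thm} \label{bk} {\em [van den Berg and Kesten \cite{BK}]}
If $q=1$, then $\phi(A \square B) \leq \phi(A)\phi(B)$ for all increasing $A$ and $B$.
\end{thm}

Reimer \cite{R} extended this to all events. For $q>1$ it fails, since edges are positively correlated.
The next theorem shows how this difficulty can be met for the Ising model. For events $A,B$ of a spin
configuration $\si$, let $A \boxminus_{\rm s} B$ be the event that there are sets $K,L \subset V$, not joined by
a monochromatic path, such that the spins on $K$ guarantee $A$ and the spins on $L$ guarantee $B$.

\begin{thm} \label{bg} {\em [van den Berg and Gandolfi \cite{BG}]}
Every ferromagnetic Ising measure $\mu$ on $G$ satisfies $\mu(A \boxminus_{\rm s} B) \leq \mu(A)\mu(B)$
for all $A$ and $B$.
\end{thm}

It is pointed out in \cite{BG} that the method yields nothing for ferromagnetic Potts models with $q \geq 3$.
We will see that the statement is false for them, and we work instead with the clusters of \eqref{rc-def}.
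For increasing events $A_1,\dots,A_k$ put
\begin{equation} \label{box-def}
A_1 \boxminus \cdots \boxminus A_k = \left\{ \om \, : \,
\begin{array}{l}
\text{there are pairwise disjoint } K_1 \in A_1, \dots, K_k \in A_k, \\
\text{each of which is a union of clusters of } \om
\end{array} \right\}.
\end{equation}

Several substitutes for Theorem \ref{bk} are known when $q>1$. Grimmett proved a version with two different
measures on the right (see \cite[Section 3.9]{Gr}). The decoupling inequalities of Borgs and Chayes \cite{BC}
need a suitable decomposition into disjoint events. As explained in \cite{BG}, this is in general not available
for connections between sets. Alexander \cite{Al} obtained approximate inequalities, under mixing assumptions,
for events that occur far apart. For $q=2$, one of the standard consequences of the BK inequality is proved
in \cite{EGPS}. Our results need no mixing assumption and hold for all $q \geq 1$. They concern the following
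class of events.

\begin{defn} \label{oc-def}
An increasing event $A$ is a {\em one-cluster event} if $\om \in A$ holds exactly when some cluster of $\om$
belongs to $A$.
\end{defn}

Examples are the event $\{X \lra Y\}$ that an open path joins two disjoint vertex sets $X$ and $Y$, the existence
of an open circuit in an annulus, and the existence of a cluster with at least $n$ edges.
The empty configuration is not in $A$, so $\phi(A)<1$.

We state the results in Section \ref{sect-new}. In Section \ref{sect-general} we prove two general theorems for
measures that satisfy the FKG lattice condition and factorize over clusters. The proofs use a supermartingale
for the exploration of the clusters, rather than the foldings and Reimer's theorem used in \cite{BG}.
Section \ref{sect-rc} applies these theorems to the random-cluster model and treats planar graphs.
The counterexamples are in Section \ref{sect-counter}.

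\subsection{New inequalities for $q \geq 1$} \label{sect-new}

\subsubsection{Poisson domination for distinct clusters}

Let $A_1,\dots,A_k$ be one-cluster events. A {\em labelling} of $\om$ gives each cluster at most one label
from $\{1,\dots,k\}$, where a cluster $C$ may get label $i$ only if $C \in A_i$. The rule that chooses the
labelling may depend on the whole configuration and on extra randomness. We write $N_i$ for the number of
clusters with label $i$, and $N=(N_1,\dots,N_k)$. Let $\N=\{0,1,\dots\}$. Our main result is the following.

\begin{thm} \label{main-thm}
Let $\Pi=(\Pi_1,\dots,\Pi_k)$ consist of independent Poisson variables with $\P(\Pi_i \geq 1)=\phi(A_i)$.
For every labelling rule, $N$ is stochastically dominated by $\Pi$. More generally,
\begin{equation} \label{main-eq}
\E\big[F(N) \one_D(\om)\big] \leq \E\big[F(\Pi)\big]\, \phi(D)
\end{equation}
for every bounded increasing $F:\N^k \to [0,\infty)$ and every decreasing event $D$.
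\end{thm}

\begin{cor} \label{main-cor}
For all one-cluster events $A_1,\dots,A_k$,
\begin{equation} \label{prod-eq}
\phi(A_1 \boxminus \cdots \boxminus A_k) \leq \phi(A_1) \cdots \phi(A_k).
\end{equation}
In particular, the probability that there are distinct clusters $C_1,\dots,C_k$, with $C_i$ joining $X_i$ to $Y_i$,
is at most $\prod_i \phi(X_i \lra Y_i)$.
\end{cor}

\begin{proof}
On the event in \eqref{prod-eq} choose a labelling that uses every label. Take for $F$ the indicator that all
coordinates are positive.
\end{proof}

The last statement of the corollary is the random-cluster counterpart, for any number of events, of the
inequality for two Ising connections in \cite[Corollary 1.7]{BG}.

\smallskip\noindent
{\bf Remarks:} \\
{\it
(i) The Poisson law cannot be improved. It is the limiting law of $N$ when $G$ consists of many disjoint weak
edges in $k$ classes, and $A_i$ is the event that an edge of class $i$ is open. \\
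(ii) The familiar argument of conditioning on a cluster and summing over its values gives \eqref{prod-eq} with
$\phi(A_i)/(1-\phi(A_i))$ in place of $\phi(A_i)$. Theorem \ref{main-thm} differs from this by more than a
constant, because bounds on intersections do not imply domination. For example, a uniformly chosen one-point
subset of $\{1,\dots,k\}$ contains a given set $I$ with probability at most $k^{-|I|}$, but it is not dominated
by any product measure of density less than $1$. \\
(iii) Here is a typical use of the domination. Let $T$ be the least number of closed edges on a path between two
given vertices. Some optimal path visits every cluster at most once. Hence $T$ stochastically dominates the
passage time in the following independent model: each edge of $G$ costs $1$, each pair $u \neq v$ has a free
shortcut with probability $\phi(u \lra v)$, and two shortcuts may not be used consecutively. \\
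(iv) The largest number of the $A_i$ that occur on distinct clusters is dominated by a sum of independent
Bernoulli variables with means $\phi(A_i)$. For disjoint occurrence under product measures this is a theorem of
Baron and Kahn \cite{BaK}. \\
(v) For $k=1$, the number of clusters in $A$ is dominated by a Poisson variable with mean
$-\log(1-\phi(A))$. This applies, for instance, to the spanning clusters studied in \cite{A}. The resulting bound
on the mean is in the spirit of Janson's inequality (see \cite{BS}). We have not found the domination in the
literature, even for $q=1$. A Poisson-type bound for edge-disjoint paths at $q=1$ is conjectured in \cite{Gl}.
}

\subsubsection{A cluster-disjointness inequality with one arbitrary event}

Now fix a single one-cluster event $A$. Delete from $\om$, by an arbitrary rule, some clusters that belong to $A$.
Let $N$ be the number of deleted clusters and $\om^\circ$ the remaining configuration.

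\begin{thm} \label{del-thm}
Let $\Pi$ be a Poisson variable, independent of $\om$, with $\P(\Pi \geq 1)=\phi(A)$. Then $(N,\om^\circ)$ is
stochastically dominated by $(\Pi,\om)$. More generally, for all increasing events
$B_0 \subset B_1 \subset \cdots$ and every decreasing event $D$,
\begin{equation} \label{del-eq}
\P(\om \in D, \ \om^\circ \in B_N) \leq \sum_{n \geq 0} \P(\Pi=n)\, \phi(D \cap B_n).
\end{equation}
\end{thm}

The choice $B_0=\emptyset$ and $B_n=B$ for $n \geq 1$ gives:

\begin{cor} \label{del-cor}
Let $A$ be a one-cluster event, $B$ any increasing event and $D$ any decreasing event. Then
$\phi\big((A \boxminus B) \cap D\big) \leq \phi(A)\,\phi(B \cap D)$. In particular,
\begin{equation} \label{bk-rc-eq}
\phi(A \boxminus B) \leq \phi(A)\,\phi(B).
\end{equation}
\end{cor}

\noindent
{\bf Remark:}
{\it We have not been able to decide whether \eqref{bk-rc-eq} holds for all pairs of increasing events, that is,
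when both events may need several clusters. In this respect our results fall short of Theorem \ref{bg}, which
puts no restriction on the events.}

\subsubsection{Planar graphs}

Let $G$ be a connected plane graph. The closed edges $E \setminus \om$, viewed as edges of the dual graph, follow
a random-cluster measure $\phi^*$ with the same $q$ (see \cite[Section 6.1]{Gr}). Let $A'_1,\dots,A'_l$ be
one-cluster events of the dual graph. Label the primal and the dual clusters by arbitrary rules, with counts $N$
and $N'$. Let $\Pi'$ be the Poisson vector associated with $\phi^*$ and $A'_1,\dots,A'_l$.

\begin{thm} \label{planar-thm}
For all bounded increasing $F:\N^k \to [0,\infty)$ and $F':\N^l \to [0,\infty)$,
$$\E\big[F(N)F'(N')\big] \leq \E\big[F(\Pi)\big]\, \E\big[F'(\Pi')\big].$$
In particular, the probability that $A_1,\dots,A_k$ occur on distinct clusters and $A'_1,\dots,A'_l$ occur on
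distinct dual clusters is at most $\prod_i \phi(A_i) \prod_j \phi^*(A'_j)$.
\end{thm}

This is not a special case of \eqref{main-eq}, because occurrence on distinct dual clusters is not a
decreasing event.

\subsubsection{Potts spin clusters and edge-disjoint paths}

The next two results explain our choice of \eqref{box-def}. The ferromagnetic Potts measure $\mu$ with
interaction $J>0$ gives $\si \in \{1,\dots,q\}^V$ a probability proportional to $e^{J m(\si)}$, where $m(\si)$
is the number of edges whose endpoints have equal spins.

\begin{prop} \label{potts-prop}
(a) For every $q \geq 3$, the ratio $\mu(A \boxminus_{\rm s} B)/(\mu(A)\mu(B))$ can be arbitrarily large, on a
graph with six vertices. \\
(b) For all sufficiently large $q$, the ratio can exceed $1$ when $A$ and $B$ are both of the form
`some vertex of a given set has spin $1$'.
\end{prop}

So Theorem \ref{bg} does not extend to $q \geq 3$, and for large $q$ neither does its corollary on connections.

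\begin{prop} \label{edge-prop}
For every $q \geq 2$, the ratio
$\phi\big(\{x \lra y\} \square \{x \lra y\}\big)/\phi(x \lra y)^2$
is unbounded over finite graphs, edge parameters and vertices $x,y$.
\end{prop}

\section{General framework} \label{sect-general}

\subsection{FKG measures that factorize over clusters} \label{sect-fkg}

In this section $E$ is any finite set with a symmetric adjacency relation. Two subsets {\em touch} if they
intersect or contain adjacent elements. The clusters of $\om \subset E$ are its connected components for this
relation. One-cluster events and labellings are defined as before. We consider measures $\mu(\om)=W(\om)/Z$
with $W>0$ and
\begin{align}
W(\om \cup \om')\,W(\om \cap \om') &\geq W(\om)\,W(\om') && \text{for all } \om,\om', \label{fkg} \\
W(K \cup L) &= W(K)\,W(L) && \text{if $K$ and $L$ do not touch.} \label{fact}
\end{align}

For disjoint $R,O \subset E$, let $\mu_R^O$ be the law of a random set $\ze \subset R$ with weights
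$W(O \cup \ze)$, and put $\mu_R=\mu_R^\emptyset$. We write $R-e$ and $O+e$ for removing and adding an element.
We use three standard facts.

\begin{itemize}
\item[(F1)] Let $\ze$ have law $\mu_R^O$ and let $e \in R$. The conditional law of $\ze-e$ is
$\mu_{R-e}^{O+e}$ given $e \in \ze$, and $\mu_{R-e}^O$ given $e \notin \ze$.
\item[(F2)] The measure $\mu_R^O$ is stochastically increasing in $O$. This follows from \eqref{fkg} and
Holley's inequality (see \cite[Chapter 2]{Gr}).
\item[(F3)] If $O$ does not touch $R$, then $\mu_R^O=\mu_R$. This follows from \eqref{fact}.
\end{itemize}

\subsection{Exploration and a Poisson potential} \label{sect-pot}

We reveal the clusters one after another, one element at a time.

\begin{defn}
A {\em position} is a pair $(R,O)$ of disjoint subsets of $E$, with $O$ empty or connected. An element $e \in R$
is {\em admissible} if $O=\emptyset$ or $e$ touches $O$. The position is {\em terminal} if $O \neq \emptyset$
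and $O$ does not touch $R$.
\end{defn}

Here $R$ is the unexplored set and $O$ is the known part of the current cluster. If $e$ is admissible, then
$(R-e,O+e)$ and $(R-e,O)$ are positions. Every position other than $(\emptyset,\emptyset)$ is terminal or has an
admissible element.

Fix one-cluster events $A_1,\dots,A_k$. For a position $(R,O)$ define vectors $x=x(R)$ and $y=y(R,O)$ by
$$x_i=\mu_R(\ze \in A_i), \qquad y_i=\mu_R^O(O \cup \ze \in A_i).$$
Thus $y_i$ is the chance of $A_i$ with the help of $O$, and $x_i$ is its chance when $O$ is erased. We have
$x_i<1$, and $x_i \leq y_i$ by (F2). If $O=\emptyset$ then $x=y$.

For any vectors with $0 \leq x_i \leq y_i \leq 1$ and $x_i<1$, take independent variables $\xi_i$ (Poisson) and
$\ep_i$ (Bernoulli) with
\begin{equation} \label{xi-def}
\P(\xi_i=0)=1-x_i, \qquad \P(\ep_i=0)=\frac{1-y_i}{1-x_i}.
\end{equation}
Let $u_1,\dots,u_k$ be the unit vectors of $\N^k$, and define the random set
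$$S(x,y)=\{\xi+\ep_i u_i \, : \, 1 \leq i \leq k\}.$$
The idea is that $\xi$ stands for the future clusters, while $\ep_i=1$ means that the current cluster will
qualify for label $i$. Each element of $S(x,y)$ uses only one $\ep_i$, since a cluster gets only one label.

From now on $F:\N^k \to [0,\infty)$ is bounded and increasing. For a finite set $S \subset \N^k$ we write
$F(S)=\max_{n \in S}F(n)$. The potential is
$$V_F(x,y)=\E\big[F(S(x,y))\big].$$
Note that $V_F(x,x)=\E[F(\xi)]$.

\begin{lem} \label{pot-lem}
(a) $V_F(x,y)$ is increasing in $x$ and in $y$. \\
(b) If $x \leq y^- \leq y^+$ and $0 \leq p \leq 1$, then
$$p\,V_F(x,y^+)+(1-p)\,V_F(x,y^-) \leq V_F\big(x,\,p y^+ +(1-p)y^-\big).$$
\end{lem}

\begin{proof}
(a) Raising $y$ raises $\ep$ stochastically, which gives monotonicity in $y$. Now let
$x \leq \tilde x \leq y$ with all $\tilde x_i<1$. Take $\xi$ as in \eqref{xi-def}, Poisson variables $\de_i$
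with $\P(\de_i=0)=(1-\tilde x_i)/(1-x_i)$, and Bernoulli variables $\tilde\ep_i$ with
$\P(\tilde\ep_i=0)=(1-y_i)/(1-\tilde x_i)$, all independent. Put
\begin{equation} \label{raise}
\tilde\xi=\xi+\de, \qquad \ep_i=\one\{\de_i+\tilde\ep_i>0\}.
\end{equation}
Then $(\xi,\ep)$ has the law \eqref{xi-def} for $(x,y)$, and $(\tilde\xi,\tilde\ep)$ has that law for
$(\tilde x,y)$. Moreover $\xi+\ep_i u_i \leq \tilde\xi+\tilde\ep_i u_i$ for every $i$.

(b) For fixed $x$, the function $V_F$ is affine in each $y_i$. For $i \neq j$, its mixed derivative in $y_i$ and
$y_j$ is a positive multiple of
$$\E\big[\max(m,a,b)-\max(m,a)-\max(m,b)+m\big],$$
where $a=F(\xi+u_i)$, $b=F(\xi+u_j)$, and $m$ is the value of $F(S(x,y))$ when $\ep_i$ and $\ep_j$ are set to $0$.
The expression in brackets is never positive. Hence $V_F(x,\cdot)$ is concave in every direction with
non-negative coordinates, and in particular in the direction $y^+-y^-$.
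\end{proof}

We abbreviate $V_F(x(R),y(R,O))$ to $V_F[R,O]$. Let $\calN(\om) \subset \N^k$ be the set of count vectors of all
labellings of $\om$. If $K$ and $L$ do not touch, then
\begin{equation} \label{sumset}
\calN(K \cup L)=\calN(K)+\calN(L).
\end{equation}

\begin{lem} \label{step-lem}
Let $(R,O)$ be a position. \\
(a) If $e$ is admissible and $p=\mu_R^O(e \in \ze)$, then $V_F[R-e,O+e] \geq V_F[R-e,O]$ and
$$p\,V_F[R-e,O+e]+(1-p)\,V_F[R-e,O] \leq V_F[R,O].$$
(b) If $(R,O)$ is terminal, then $V_F[R,O]=V_{F_O}[R,\emptyset]$, where $F_O(n)=F(n+\calN(O))$.
\end{lem}

\begin{proof}
(a) Write $x'=x(R-e)$, $y^+=y(R-e,O+e)$ and $y^-=y(R-e,O)$. By (F1) and (F2),
\begin{equation} \label{xy}
x' \leq x, \qquad x' \leq y^- \leq y^+, \qquad p y^+ +(1-p)y^-=y.
\end{equation}
Both new positions have the same vector $x'$. So Lemma \ref{pot-lem} gives $V_F(x',y^+) \geq V_F(x',y^-)$ and
$$p\,V_F(x',y^+)+(1-p)\,V_F(x',y^-) \leq V_F(x',y) \leq V_F(x,y).$$

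(b) The set $O$ is a cluster of $O \cup \ze$, so $O \cup \ze \in A_i$ if and only if $O \in A_i$ or
$\ze \in A_i$. By (F3), $y_i=1$ if $O \in A_i$, and $y_i=x_i$ otherwise. Thus $\ep_i=\one\{O \in A_i\}$.
Since $\calN(O)=\{0\} \cup \{u_i : O \in A_i\}$, we get $F(S(x,y))=F_O(\xi)$.
\end{proof}

\noindent
{\bf Remark:}
{\it The inequality for maxima behind Lemma \ref{pot-lem}(b) is the one that drives the usual edge-splitting
proof of Theorem \ref{bk}. Gladkov \cite{Gl} ran that proof along a decision tree for $q=1$.
Our argument works for dependent measures because it only has to follow the two numbers $x_i$ and $y_i$ for each event.}

\subsection{A general domination theorem}

\begin{thm} \label{gen-main}
Let $\mu$ satisfy \eqref{fkg} and \eqref{fact}. Let $\Pi_1,\dots,\Pi_k$ be independent Poisson variables with
$\P(\Pi_i \geq 1)=\mu(A_i)$. Then, for every decreasing event $D$,
$$\E_\mu\big[F(\calN(\om))\one_D(\om)\big] \leq \E\big[F(\Pi)\big]\,\mu(D).$$
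\end{thm}

\begin{proof}
For a position $(R,O)$ let $\om=O \cup \ze$, where $\ze$ has law $\mu_R^O$. We show that
\begin{equation} \label{ind-main}
\E\big[F(\calN(\om))\one_D(\om)\big] \leq V_F[R,O]\;\P(\om \in D)
\end{equation}
for all $F$ and $D$, by induction on $2|R|+\one\{O \neq \emptyset\}$. The theorem is the case $(E,\emptyset)$.
For $(\emptyset,\emptyset)$ both sides equal $F(0)\one_D(\emptyset)$.

Suppose that $(R,O)$ is terminal. Then $\ze$ has law $\mu_R$, and $F(\calN(\om))=F_O(\calN(\ze))$ by
\eqref{sumset}. Apply the induction hypothesis to $(R,\emptyset)$, the function $F_O$ and the decreasing event
$\{\ze : O \cup \ze \in D\}$. By Lemma \ref{step-lem}(b) this gives \eqref{ind-main}.

Otherwise take an admissible $e$, and let $p=\mu_R^O(e \in \ze)$. Let $v^+,d^+$ be the two factors on the right
of \eqref{ind-main} for $(R-e,O+e)$, and $v^-,d^-$ those for $(R-e,O)$. Then $v^+ \geq v^-$ by
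Lemma \ref{step-lem}(a), and $d^+ \leq d^-$ by (F2). By (F1) and the induction hypothesis, the left side of
\eqref{ind-main} is at most
\begin{equation} \label{cheb}
p\,v^+d^+ +(1-p)\,v^-d^- \leq \big(p v^+ +(1-p)v^-\big)\big(p d^+ +(1-p)d^-\big).
\end{equation}
This inequality holds because the right side minus the left side equals $p(1-p)(v^+-v^-)(d^- -d^+)$.
The first factor on the right is at most $V_F[R,O]$ by Lemma \ref{step-lem}(a), and the second equals
$\P(\om \in D)$.
\end{proof}

\subsection{A general deletion theorem}

We need a coupling of the two outcomes of an exploration step. Couplings of this kind are standard for
monotonic measures; see for instance \cite{DRT} and \cite{JLS}.

\begin{lem} \label{coup-lem}
Let $e$ be admissible for $(R,O)$. There is a coupling of $\ze^+$ with law $\mu_{R-e}^{O+e}$ and $\ze^-$ with law
$\mu_{R-e}^O$ such that
$$\ze^+ \setminus C \subset \ze^- \subset \ze^+,$$
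where $C$ is the cluster of $(O+e) \cup \ze^+$ that contains $O+e$.
\end{lem}

\begin{proof}
As long as some unrevealed element of $R-e$ touches the known part of $C$, reveal it in both configurations.
Do this by comparing one fresh uniform variable with the two conditional probabilities. By (F1) and (F2), every
element found in $\ze^-$ is also found in $\ze^+$.

When the procedure stops, the unrevealed set $R'$ does not touch $C$. The set $O+e$, and all elements found in
either configuration, lie in $C$. By (F3), both conditional laws on $R'$ equal $\mu_{R'}$, and we let the two
configurations agree there.
\end{proof}

Fix a one-cluster event $A$. For increasing events $B_0 \subset B_1 \subset \cdots$, let $B^\#$ be the event that,
for some $n \geq 0$, there are distinct clusters $C_1,\dots,C_n \in A$ of $\om$ with
$\om \setminus (C_1 \cup \dots \cup C_n) \in B_n$.

\begin{thm} \label{gen-del}
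Let $\mu$ satisfy \eqref{fkg} and \eqref{fact}, and let $\Pi$ be Poisson with $\P(\Pi \geq 1)=\mu(A)$.
Then, for every decreasing event $D$,
$$\mu(D \cap B^\#) \leq \sum_{n \geq 0}\P(\Pi=n)\,\mu(D \cap B_n).$$
\end{thm}

\begin{proof}
We use the notation of Section \ref{sect-pot} with $k=1$. For a position $(R,O)$ let $\om=O \cup \ze$ as before.
Let $\hat\om$ be $\om$ with the cluster containing $O$ removed, and $\hat\om=\om$ if $O=\emptyset$. Define
$$g_n=\P(\om \in D \cap B_n), \qquad t_n=\P(\om \in D \setminus B_n, \ \hat\om \in B_{n+1}).$$
Since $\hat\om \subset \om$, we have
\begin{equation} \label{gt}
g_n+t_n \leq g_{n+1}.
\end{equation}
With $\xi$ and $\ep$ as in \eqref{xi-def}, we prove by the same induction as before that
\begin{equation} \label{ind-del}
\P(\om \in D \cap B^\#) \leq \E\big[g_\xi+\ep\, t_\xi\big]
\end{equation}
for all $D$ and $(B_n)$. For $(E,\emptyset)$ we have $\ep=0$, and this is the theorem.
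For $(\emptyset,\emptyset)$ both sides equal $g_0$.

Suppose that $(R,O)$ is terminal. Then $\hat\om=\ze$ has law $\mu_R$, and $\ep=\one\{O \in A\}$. Put
$$D'=\{\ze : O \cup \ze \in D\}, \qquad
B'_n=\{\ze : O \cup \ze \in B_n\} \cup \{\ze : O \in A, \ \ze \in B_{n+1}\}.$$
The event $D'$ is decreasing, and the $B'_n$ are increasing and nested. The two parts of $B'_n$ correspond to
keeping and deleting the cluster $O$. Hence $\om \in D \cap B^\#$ if and only if $\ze \in D' \cap (B')^\#$.
Also $\mu_R(D' \cap B'_n)=g_n+\ep\,t_n$. So \eqref{ind-del} follows from the induction hypothesis for
$(R,\emptyset)$.

Otherwise take an admissible $e$, with $p$, $x'$ and $y^\pm$ as in \eqref{xy}. We mark the quantities belonging
to $(R-e,O+e)$ and $(R-e,O)$ by $+$ and $-$. By (F1),
\begin{equation} \label{gt-mart}
p g_n^+ +(1-p)g_n^-=g_n, \qquad p t_n^+ +(1-p)t_n^- \leq t_n.
\end{equation}
The second relation is an equality if $O \neq \emptyset$. If $O=\emptyset$ it holds because
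$\hat\om^+ \subset \om^+$.

In the coupling of Lemma \ref{coup-lem} we have $\om^- \subset \om^+$. The cluster removed from $\om^-$, if there
is one, lies in $C$, and so $\hat\om^+ \subset \hat\om^-$. Since $D \setminus B_n$ is decreasing and $B_{n+1}$ is
increasing, it follows that
$$t_n^+ \leq t_n^-.$$
On the other hand, the numbers $s^\pm=(y^\pm-x')/(1-x')$ satisfy $s^+ \geq s^-$. Their average
$p s^+ +(1-p)s^-$ equals $s'=(y-x')/(1-x')$. As in \eqref{cheb}, and using \eqref{gt-mart}, we get
$$p\,(g_n^+ +s^+t_n^+)+(1-p)\,(g_n^- +s^-t_n^-) \leq g_n+s' t_n.$$
By the induction hypothesis, the left side of \eqref{ind-del} is therefore at most
$\E[g_{\xi'}+\ep' t_{\xi'}]$, where $(\xi',\ep')$ has the law \eqref{xi-def} for $(x',y)$.

It remains to raise $x'$ to $x$. As in \eqref{raise}, we can arrange that $\xi=\xi'+\de$ and
$\ep'=\one\{\de+\ep>0\}$. If $\de=0$, then $(\xi',\ep')=(\xi,\ep)$. If $\de \geq 1$, then \eqref{gt} gives
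$g_{\xi'}+\ep' t_{\xi'} \leq g_{\xi'+1} \leq g_\xi$. In both cases
$g_{\xi'}+\ep' t_{\xi'} \leq g_\xi+\ep\,t_\xi$, which proves \eqref{ind-del}.
\end{proof}

\section{The random-cluster model, and proofs of Theorems \ref{main-thm}, \ref{del-thm} and \ref{planar-thm}}
\label{sect-rc}

\subsection{Proof of Theorems \ref{main-thm} and \ref{del-thm}}

\begin{proof}
Call two edges adjacent if they share a vertex, and put
$$W(\om)=q^{k(\om)-|V|}\prod_{e \in \om}\frac{p_e}{1-p_e}.$$
The rank function $|V|-k(\om)$ is submodular, which gives \eqref{fkg} since $q \geq 1$. It is additive over edge
sets without a common vertex, which gives \eqref{fact}.

For every labelling rule, $F(N) \leq F(\calN(\om))$. So Theorem \ref{gen-main} implies Theorem \ref{main-thm}.
For every deletion rule, $\om^\circ \in B_N$ implies $\om \in B^\#$. So Theorem \ref{gen-del} implies
\eqref{del-eq}. The domination in Theorem \ref{del-thm} follows, because every increasing set of pairs $(n,\om)$
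has the form $\{\om \in B_n\}$ with $B_n$ increasing and nested.
\end{proof}

\noindent
{\bf Remarks:} \\
{\it
(i) Boundary conditions are covered by identifying vertices. The rank is also additive over edge sets that share
only one vertex. So, for wired boundary conditions, one may define clusters without using connections through the
wired vertex. \\
(ii) Theorems \ref{gen-main} and \ref{gen-del} also apply to the $+$ clusters of a ferromagnetic Ising model with
arbitrary external fields. If $\om$ is the set of vertices with spin $+$, the weight has the form
$W(\om)=\exp\big(4\sum_{\{i,j\} \subset \om}J_{ij}+\sum_{i \in \om}c_i\big)$, which satisfies \eqref{fkg} and
\eqref{fact}.
}

\subsection{Proof of Theorem \ref{planar-thm}}

We use the prefix $*$ for notions in the dual graph, so two edges are $*$-adjacent if they are incident to a
common face. Section \ref{sect-general} applies both to $\om$ and to $E \setminus \om$. We will explore one primal
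and one dual cluster at the same time, along their common boundary.

A {\em planar position} is a quadruple $(R,\eta,O,O')$. Here $\eta \subset E \setminus R$ is the set of known open
edges, and $\eta'=E \setminus (R \cup \eta)$ is the set of known closed edges. We require:
\begin{itemize}
\item[(P1)] $O \subset \eta$ is empty or connected, and $\eta \setminus O$ does not touch $R \cup O$.
\item[(P2)] $O' \subset \eta'$ is empty or $*$-connected, and $\eta' \setminus O'$ does not $*$-touch $R \cup O'$.
\item[(P3)] If $O$ and $O'$ are both non-empty, then some vertex $v$ of $O$ lies on a face $f$ that is incident
to an edge of $O'$.
\end{itemize}
Given $\om \setminus R=\eta$, the set $\ze=\om \cap R$ has law $\phi_R^O$, and $R \setminus \ze$ has law
$(\phi^*)_R^{O'}$. This follows from (P1), (P2) and \eqref{fact}. Planarity enters through the next lemma.

\begin{lem} \label{split-lem}
Suppose that $O$ touches $R$ and $O'$ $*$-touches $R$, but that no edge of $R$ both touches $O$ and $*$-touches $O'$.
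Then $R$ splits into non-empty sets $R_1$ and $R_2$ such that $R_2$ does not touch $O \cup R_1$, and $R_1$ does
not $*$-touch $O' \cup R_2$.
\end{lem}

\begin{proof}
Let $H=O \cup R_1$ be the cluster of $O \cup R$ that contains $O$, and let $R_2=R \setminus R_1$.
Then $R_1 \neq \emptyset$ and $R_2$ does not touch $H$. By (P1),
\begin{equation} \label{outside}
\text{every edge outside $H$ that has an endpoint in $H$ belongs to $\eta'$.}
\end{equation}
Let $v$ and $f$ be as in (P3), and let $\Phi$ be the face of the connected plane graph $H$ that contains $f$.
Its boundary is a closed walk through $v$. Follow this walk along a curve just inside $\Phi$, starting in $f$
next to $v$. By \eqref{outside}, the curve crosses only edges of $\eta'$. The first of these $*$-touches $O'$, and
consecutive ones are $*$-adjacent. By (P2) they all belong to $O'$. So every face of $G$ that the curve visits is
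incident to $O'$, and every edge of the walk $*$-touches $O'$.

If the walk contained an edge of $R_1$, the first such edge after $v$ would touch $O$ and $*$-touch $O'$,
contrary to the assumption. So no edge of $R_1$ lies on the boundary of $\Phi$. Since $O'$ is $*$-connected and
disjoint from $H$, all faces of $G$ incident to $O'$ lie in $\Phi$. Hence $R_1$ does not $*$-touch $O'$.
In particular $R_2 \neq \emptyset$.

Finally, suppose that some face of $G$ is incident to both $R_1$ and $R_2$. Its boundary is connected, because $G$
is connected. So this boundary contains an edge outside $H$ with an endpoint in $H$. By \eqref{outside} and (P2),
that edge belongs to $O'$. But it $*$-touches $R_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{planar-thm}]
For a planar position let $S=S(x(R),y(R,O))$, and let $S'$ be the corresponding random set for the dual position
$(R,O')$. Write $\calN'$ for the dual version of $\calN$. We show that, for all $F$ and $F'$,
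\begin{equation} \label{ind-planar}
\E\Big[F\big(\calN(O \cup \ze)\big)\,F'\big(\calN'(O' \cup (R \setminus \ze))\big)\Big]
\leq \E\big[F(S)\big]\,\E\big[F'(S')\big].
\end{equation}
We use induction on $3|R|+\one\{O \neq \emptyset\}+\one\{O' \neq \emptyset\}$. The theorem is the case $R=E$.
If $R$, $O$ and $O'$ are all empty, both sides equal $F(0)F'(0)$. Otherwise there are three cases.

\smallskip\noindent
{\em Case 1: $(R,O)$ is terminal, or $(R,O')$ is terminal in the dual graph.}
If $(R,O)$ is terminal, replace $O$ by $\emptyset$ and $F$ by $F_O$. This gives a planar position and, by
\eqref{sumset} and Lemma \ref{step-lem}(b), changes neither side of \eqref{ind-planar}. The dual case is the same.

\smallskip\noindent
{\em Case 2: some $e \in R$ is admissible for both $(R,O)$ and $(R,O')$.}
Reveal $e$. If it is open we move to $(R-e,\eta+e,O+e,O')$, and otherwise to $(R-e,\eta,O,O'+e)$.
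Both satisfy (P1) and (P2). They also satisfy (P3): either $O$ and $O'$ were already non-empty, or the
admissibility of $e$ supplies $v$ and $f$ when they are needed.

By Lemma \ref{step-lem}(a), opening $e$ gives the larger primal potential and the smaller dual potential.
Moreover, the average of each potential over the two outcomes is at most its present value.
So \eqref{ind-planar} follows from the induction hypothesis as in \eqref{cheb}.

\smallskip\noindent
{\em Case 3: neither of the above.}
Then the assumptions of Lemma \ref{split-lem} hold. The sets $\ze_j=\ze \cap R_j$, $j=1,2$, are independent by
\eqref{fact}. By \eqref{sumset}, the left side of \eqref{ind-planar} equals
$\E[F(\calN_1+\calN_2)F'(\calN'_1+\calN'_2)]$, where
\begin{align*}
\calN_1&=\calN(O \cup \ze_1), & \calN_2&=\calN(\ze_2), \\
\calN'_1&=\calN'(R_1 \setminus \ze_1), & \calN'_2&=\calN'(O' \cup (R_2 \setminus \ze_2)).
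\end{align*}
By Lemma \ref{split-lem}, both $(R_1,\eta,O,\emptyset)$ and $(R_2,\eta,\emptyset,O')$ are planar positions, and
they give $\ze_1$ and $\ze_2$ their present laws. Let $S_1,S'_1$ and $S_2,S'_2$ be their random sets, taken
independent of each other and of $\ze$. Apply the induction hypothesis first to $R_1$, given $\ze_2$, and then to
$R_2$, given $S_1$ and $S'_1$. This is allowed, since $n \mapsto F(n+T)$ is bounded and increasing for every
finite non-empty $T \subset \N^k$, and likewise for $F'$. We get
\begin{align*}
\E\big[F(\calN_1+\calN_2)F'(\calN'_1+\calN'_2)\big]
&\leq \E\big[F(S_1+\calN_2)F'(S'_1+\calN'_2)\big] \\
&\leq \E\big[F(S_1+S_2)\big]\,\E\big[F'(S'_1+S'_2)\big].
\end{align*}
Since $A_i$ is a one-cluster event and $R_2$ does not touch $O \cup R_1$,
\begin{align*}
1-x_i(R)&=\big(1-x_i(R_1)\big)\big(1-x_i(R_2)\big), \\
1-y_i(R,O)&=\big(1-y_i(R_1,O)\big)\big(1-x_i(R_2)\big).
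\end{align*}
The set $S_2$ consists of a single Poisson vector. By \eqref{xi-def} and these identities, $S_1+S_2$ has the law
of $S$. In the same way, with the roles of $R_1$ and $R_2$ exchanged, $S'_1+S'_2$ has the law of $S'$.
This proves \eqref{ind-planar}.
\end{proof}

\section{Counterexamples} \label{sect-counter}

\subsection{Proof of Proposition \ref{potts-prop}}

\begin{proof}
(a) Take two triangles $\{1,2,3\}$ and $\{1',2',3'\}$, together with the three edges $ii'$. Put $t=e^J$ and
$$A=\{(\si_1,\si_2,\si_3)=(1,2,3)\}, \qquad B=\{(\si_{1'},\si_{2'},\si_{3'})=(2,3,1)\}.$$
The only configuration in $A \cap B$ has no monochromatic edge, so $\mu(A \boxminus_{\rm s} B)=1/Z$.
Constant configurations show that $Z \geq t^9$.

On $A$, the number of monochromatic edges is at most $3+1$, $1+2$ or $0+3$, according as the second triangle
carries one, two or three different spins. Hence $\mu(A) \leq q^3t^4/Z$, and the same bound holds for $B$.
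The ratio is therefore at least $t/q^6$, which tends to infinity with $J$.

(b) Take the complete bipartite graph $K_{2,6}$ with $e^J-1=q^{7/12}$. Split the six vertices of degree two into
two triples. Let $A$ be the event that the first triple contains a spin $1$, and $B$ the same event for the
second triple.

The Potts measure is obtained by sampling $\om$ from \eqref{rc-def}, with $p_e/(1-p_e)=e^J-1$, and giving the
components independent uniform spins (see \cite[Section 1.4]{Gr}). Suppose that $j$ of the six vertices have two
open edges and $l$ have exactly one. Then
$$\frac{\phi(\om)}{\phi(\emptyset)}=q^{\frac{7}{12}(2j+l)-(j+l+\one\{j \geq 1\})}
=q^{\frac{1}{12}(2j-5l)-\one\{j \geq 1\}}.$$
The exponent is zero for $\om=\emptyset$ and $\om=E$, and negative otherwise. So $\phi(\emptyset)$ and $\phi(E)$
both tend to $1/2$ as $q \to \infty$.

The expected number of components that meet a given triple thus tends to $2$. Hence $\mu(A)$ and $\mu(B)$ are
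at most $(2+o(1))/q$. The event $A \boxminus_{\rm s} B$ occurs if $A$ and $B$ occur and neither vertex of degree
six has spin $1$. Considering only $\om=\emptyset$, we find
$$\mu(A \boxminus_{\rm s} B) \geq \phi(\emptyset)\big(1-(1-1/q)^3\big)^2(1-1/q)^2=\frac{9/2+o(1)}{q^2}.$$
The ratio is therefore at least $9/8-o(1)$.
\end{proof}

\subsection{Proof of Proposition \ref{edge-prop}}

\begin{proof}
If graphs are joined in series, their configurations are independent and the ratio is multiplicative.
So it is enough to find one graph for which the ratio exceeds $1$.

Take vertices $x,y,a,b$. Join $a$ to $b$ by one edge with $p_e/(1-p_e)=q/3$. Join each of the pairs $xa$, $xb$,
$ya$, $yb$ by $n$ parallel edges with $p_e/(1-p_e)=q\de$. A configuration with $m$ open edges other than $ab$
has probability proportional to $3^{-\one\{ab \in \om\}}\de^m q^{c(\om)}$, where
$c(\om)=|\om|-|V|+k(\om)$ is the number of independent cycles. As $\de \to 0$ the total weight tends to $4/3$, and
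$$\phi(x \lra y)=\tfrac34\Big(2+\tfrac43\Big)n^2\de^2+O(\de^3)=\tfrac52\,n^2\de^2+O(\de^3).$$

To leading order, two edge-disjoint paths require exactly two open edges at $x$ and two at $y$. Put
$s=\binom n2$. If $ab$ is closed, there are $2s^2$ suitable configurations with $c=2$ and $n^4$ with $c=1$.
If $ab$ is open, all $(2s+n^2)^2$ configurations have $c=2$. All of them are suitable, except the $2s^2$ in which
both edges at $x$ go to one of $a,b$ and both edges at $y$ go to the other. So the probability of two
edge-disjoint paths is
$$\tfrac34\Big(2s^2q^2+n^4q+\tfrac13\big((2s+n^2)^2-2s^2\big)q^2\Big)\de^4+O(\de^5).$$
Letting first $\de \to 0$ and then $n \to \infty$, the ratio tends to $(5q^2+3q)/25$.
For $q \geq 2$ this is at least $26/25$.
\end{proof}

\end{document}
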